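\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Uq}{U_q(\widehat{\mathfrak{gl}}_N)}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\qSym}{\overline{\operatorname{Sym}}}

\begin{document}

\begin{center}
{\Large\bf A short computation of the universal weight function\\[1mm]
for the quantum affine algebra $\Uq$}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
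We give a short proof of the Khoroshkin--Pakuliak formula for the projection
of a product of Drinfeld currents of $\Uq$, both in terms of strings and in
terms of $L$-operators. One commutation relation yields a recurrence in $N$,
and one lemma on $R$-matrices solves it. The same recurrence identifies the
projection with the weight function of Tarasov and Varchenko.
\end{abstract}

\section{Introduction}

Khoroshkin and Pakuliak \cite{KP} obtained a closed formula for the universal
weight function of $\Uq$, and with it a formula for off-shell Bethe vectors
in every module with a weight singular vector. Here we prove their results,
in full generality, by a shorter argument.

Bethe vectors of type $\mathfrak{gl}_N$ were defined recursively by Kulish and
Reshetikhin \cite{KR}. Tarasov and Varchenko wrote them as entries of a
product of $L$-operators and $R$-matrices \cite{VT}, and computed them in
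tensor products of evaluation modules \cite{TV}. In \cite{EKhP,KPT} they are
constructed instead by applying a projection $P^+$, which goes back to
\cite{ER}, to a product of Drinfeld currents.

The evaluation of this projection in \cite{KP} starts from a normal ordering
formula based on the Drinfeld coproduct. It then needs the zeros and poles of
composed currents, which come from the Serre relations; interpolation
formulas for two projections of strings; an expansion of a product of
currents with a projected string; and a symmetrization identity. The later
treatments known to us \cite{OPS,HLPRS,LPR} also rest on composed currents
and normal ordering, while \cite{KP2,PRS} start from the result.

We need none of these steps. We move the currents of the last type to the
right, replace the other currents by their projection, and move the former
back. A single consequence of the $RLL$ relations shows that the outcome is
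the recursion of the nested Bethe ansatz. We solve it with
Lemma~\ref{order}, whose proof is a count of inversions. Composed currents
appear only at the end, because the statement mentions them. Beyond the
standard structure of the algebra and the existence of $P^+$, recalled in
Section~2, everything is proved here.

Several ingredients are borrowed. Vector currents and their relation to the
Schur complement come from Ding and Frenkel \cite{DF}. For $N=2$ our argument
is essentially the known one, see \cite{EKhP}. The closest precedent for
solving the recursion is \cite{TV}, where a coproduct formula for weight
functions is used. Lemma~\ref{order} is a form of the familiar symmetry
argument for the unwanted terms of the Bethe ansatz; related triangularity
and reordering statements occur in \cite{MS,RTV,GMS}. Recurrences that remove
one variable at a time, like \eqref{chain}, are known \cite{LP}. The argument
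of Section~5 is adapted from \cite{KP}. Our contribution is the direct
passage from $P^+$ to the recursion, and its solution by Lemma~\ref{order}.

Sections~2 and~3 fix the definitions. Section~4 proves the main formula,
Theorem~\ref{main}. Section~5 rewrites it in entries of the $L$-operator
(Theorem~\ref{Lform}), and Section~6 compares it with \cite{VT}
(Theorem~\ref{trace}). The theorems are numbered as in \cite{KP}. Two short
proofs are placed in the appendices.

\section{The algebra $\Uq$}

\subsection{$L$-operators}

Let $q\in\CC^\times$ not be a root of unity. Put $\nu=q-q^{-1}$ and
\[
f(u,v)=\frac{qu-q^{-1}v}{u-v},\qquad g(u,v)=\frac{\nu u}{u-v}.
\]
With $e_{ik}$ denoting the matrix units of size $N$, set
\begin{equation}\label{R}
R(u,v)=1+\sum_{i,k}g_{ik}(u,v)\,e_{ik}\otimes e_{ki},\qquad
g_{ik}=\begin{cases} g(u,v),& i>k,\\ f(u,v)-1,& i=k,\\ \nu v/(u-v),& i<k.\end{cases}
\end{equation}
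The $R$-matrix of \cite{KP} is $R/f$. We write $R_{ik,jl}$ for the entry in
row $(i,k)$ and column $(j,l)$, and indicate tensor factors by superscripts
in parentheses. Matrix indices are called \emph{letters}; thus $R$ either
keeps a pair of letters or interchanges them. It satisfies the Yang--Baxter
equation and the inversion relation $R^{(12)}(u,v)R^{(21)}(v,u)=f(u,v)f(v,u)$.

The algebra $U_N=\Uq$, with zero central charge, is generated by the modes of
$L^\pm_{ij}(u)=\sum_{n\ge0}L^\pm_{ij}[\pm n]u^{\mp n}$. The relations are
$L^+_{ij}[0]=L^-_{ji}[0]=0$ for $i<j$, $L^+_{ii}[0]L^-_{ii}[0]=1$, and
\begin{equation}\label{RLL}
R(u,v)\,L^{(1)}(u)L^{(2)}(v)=L^{(2)}(v)L^{(1)}(u)\,R(u,v)
\end{equation}
for all four choices of signs of $L(u)$ and $L(v)$. The two mixed choices are
equivalent by the inversion relation. We expand $R$ in powers of
$(u/v)^{\pm1}$, where $\pm$ is the sign of $L(v)$. In entries,
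\begin{equation}\label{entries}
[L_{ij}(u),L_{kl}(v)]=g_{lj}L_{kj}(v)L_{il}(u)-g_{ik}L_{kj}(u)L_{il}(v).
\end{equation}
The coproduct is $\Delta L_{kl}=\sum_m L_{ml}\otimes L_{km}$, and the counit
is denoted by $\varepsilon$. The Borel subalgebra $U_N^\pm$ is generated by
the modes of $L^\pm$ and the inverses of the diagonal zero modes.

The Gauss coordinates are defined by
\begin{equation}\label{Gauss}
L^\pm_{ij}(u)=\sum_{m\ge\max(i,j)}\FF^\pm_{m,i}(u)\,k^\pm_m(u)\,\EE^\pm_{j,m}(u),
\qquad \FF^\pm_{i,i}=\EE^\pm_{i,i}=1.
\end{equation}
We abbreviate $k_i^+$ to $k_i$. The Schur complement
\begin{equation}\label{Schur}
A^\pm_{kl}(u)=L^\pm_{kl}(u)-L^\pm_{kN}(u)L^\pm_{NN}(u)^{-1}L^\pm_{Nl}(u),
\qquad k,l<N,
\end{equation}
is the inverse of the upper left block of $L^\pm(u)^{-1}$. The assignment
$L^\pm\mapsto A^\pm$ is a homomorphism $U_{N-1}\to U_N$ preserving the Gauss
coordinates \cite{DF}. We omit it from the notation.

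\subsection{Currents and the projection}

The Drinfeld currents are
$F_i(u)=\FF^+_{i+1,i}(u)-\FF^-_{i+1,i}(u)=\sum_nF_i[n]u^{-n}$.
With denominators cleared, they satisfy \cite{DF}
\begin{equation}\label{cur}
\begin{aligned}
f(u,v)F_i(u)F_i(v)&=f(v,u)F_i(v)F_i(u),\\
F_{i+1}(u)F_i(v)&=f(u,v)F_i(v)F_{i+1}(u),\\
k_{i+1}(u)F_i(v)&=f(u,v)F_i(v)k_{i+1}(u),\\
k_i(u)F_i(v)&=f(v,u)F_i(v)k_i(u).
\end{aligned}
\end{equation}
All other pairs among the $F_i$ and $k_j$ commute.

Let $U_f$ be the subalgebra generated by the $F_i[n]$, and let $U_F$ be
generated by $U_f$, the modes of the $k_j$ and the $k_j[0]^{-1}$. Put
$U_f^-=U_f\cap U_N^-$ and $U_F^+=U_F\cap U_N^+$. We use two standard facts.
\begin{itemize}
\item[(a)] Multiplication $U_f^-\otimes U_F^+\to U_F$ is bijective
\cite{EKhP,KPT}. The projection $P^+:U_F\to U_F^+$ is defined by
$P^+(x_-x_+)=\varepsilon(x_-)x_+$.
\item[(b)] The triangular decomposition of the current realization (see
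\cite{Beck,H}): multiplication identifies $U_N$ with
$U_f\otimes U^0\otimes U_e$. Here $U_e$ is generated by the modes of
$\EE^+_{i,i+1}-\EE^-_{i,i+1}$, and $U^0$ is the commutative algebra on the
modes of the $k_j^\pm$ with the only relations $k_j^+[0]k_j^-[0]=1$.
\end{itemize}
Let $I$ be the right ideal of $U_N$ generated by $U_f^-\cap\ker\varepsilon$.
It contains the image of the corresponding ideal of $U_{N-1}$. By (b), $U_N$
is a free left $U_F$-module with a basis containing $1$, so
$I\cap U_F=\ker P^+$. Therefore, for $x\in U_F$,
\begin{equation}\label{char}
P^+(x)\ \text{is the only element of $U_F^+$ congruent to $x$ modulo $I$.}
\end{equation}

\section{Weight functions}

\subsection{Definitions}

Let $\bar t=(\bar t^1,\dots,\bar t^{N-1})$, where
$\bar t^a=(t^a_1,\dots,t^a_{n_a})$ are the variables of \emph{type} $a$. A set
in place of an argument of $f$, or of a series that commutes with itself,
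means the product over that set. Put
\[
\beta(u_1,\dots,u_n)=\prod_{\ell<\ell'}f(u_{\ell'},u_\ell),\qquad
\beta(\bar t)=\prod_a\beta(\bar t^a),\qquad
K(\bar t)=\prod_a k_{a+1}(\bar t^a).
\]
The \emph{universal weight function} is $\cW(\bar t)=P^+(\cF(\bar t))$, where
\[
\cF(\bar t)=F_{N-1}(t^{N-1}_{n_{N-1}})\cdots F_{N-1}(t^{N-1}_1)\ \cdots\
F_1(t^1_{n_1})\cdots F_1(t^1_1).
\]
Let $J$ be the left ideal of $U_N^+$ generated by the modes of $L^+_{ij}$ with
$i>j$, or equivalently by those of $\EE^+_{j,i}$ with $i>j$. A \emph{weight
singular vector} $\xi$ of a module $V$ is a common eigenvector of the $k_i(u)$
with $J\xi=0$. The corresponding \emph{off-shell Bethe vector} is
$\mathbf w_V(\bar t)=\beta(\bar t)\cW(\bar t)K(\bar t)\,\xi$.

We write $\Sym$ for the sum over all permutations of $\bar t$ that preserve
types. The $q$-symmetrization is\footnote{In Section 4.1 of the arXiv text of
\cite{KP} the rational factor of the $q$-symmetrization is printed inverted.
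Formula \eqref{qsym} agrees with Section 3.2 there and, up to a constant,
with \cite{KP2}. It is the version for which $\cF(\bar t)$ is $q$-symmetric.}
\begin{equation}\label{qsym}
\qSym\,G=\beta(\bar t)^{-1}\Sym\bigl(\beta(\bar t)\,G\bigr).
\end{equation}

The right $U_F$-module $\cM=U_F/\ker P^+\cong U_F^+$ is graded by the total
mode number, and its degrees are nonnegative. Hence $m\cdot F_i[n]=0$ for
every $m\in\cM$ and $n\ll0$. So $\cW(\bar t)=1\cdot\cF(\bar t)$ is an iterated
Laurent series in the region
$|t^1_1|\ll|t^1_2|\ll\dots\ll|t^{N-1}_{n_{N-1}}|$.

Unless an expansion is specified, we compute with formal series tensored over
$\CC[\bar t]$ with $\CC(\bar t)$. That is, an identity is asserted after
multiplication by a nonzero polynomial. Nothing is lost, since iterated
Laurent series form a vector space over $\CC(\bar t)$ containing all power
series in the inverse variables. Our final formulas are rational combinations
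of such power series, and they become identities of formal series when the
coefficients are expanded in the above region.

\subsection{Composed currents and strings}

Composed currents \cite{DKh,KP} are defined recursively. One sets
$F_{i+1,i}=F_i$ and takes for $F_{j,i}(u)$ the constant term in $w$ of
\begin{equation}\label{G}
G(u,w)=F_{j,i+1}(u)F_i(w)-f(u,w)F_i(w)F_{j,i+1}(u),
\end{equation}
with $f$ expanded in $u/w$. Explicitly,
\begin{equation}\label{comp}
F_{j,i}(u)=F_{j,i+1}(u)F_i[0]-qF_i[0]F_{j,i+1}(u)
+\nu\sum_{n\le0}u^{-n}F_i[n]F_{j,i+1}(u).
\end{equation}
The sum is finite on every vector of $\cM$. So composed currents act on $\cM$,
and the projection of their product is its value on $1$.

Given $\bar s=(s_1,\dots,s_b)$ with $0=s_0\le s_1\le\dots\le s_b=n$, put
$a_\ell=a$ for $s_{a-1}<\ell\le s_a$. The corresponding \emph{string} is
\begin{equation}\label{string}
\cF^b_{\bar s}(u_1,\dots,u_n)=F_{b+1,a_n}(u_n)\cdots F_{b+1,a_1}(u_1).
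\end{equation}

\section{Computation of the universal weight function}

We first derive a recurrence for $\cW$ and solve it in terms of the series
\[
X^b_a(u)=\FF^+_{b+1,a}(u)\,k_{b+1}(u),\qquad 1\le a\le b+1.
\]
They form the last column of the operator $L^+$ of $U_{b+1}$; in particular
$X^b_{b+1}=k_{b+1}$. We then recognize projections of strings in the answer.
For a word $\bar a=(a_1,\dots,a_n)$ we write
$X^b_{\bar a}(\bar u)=X^b_{a_1}(u_1)\cdots X^b_{a_n}(u_n)$. In this section
$\equiv$ is congruence modulo $I$.

\subsection{Vector currents}\label{vec}

Let $N=b+1$ and put $\Phi_a(u)=\FF^+_{N,a}(u)-\FF^-_{N,a}(u)$ for $a\le b$.
Thus $\Phi_b=F_b$.

\begin{lemma}[cf.\ \cite{DF}]\label{DFlem}
The series $k_N^\pm$ commute with $U_b$. For $A=A^\pm$ and $i,k,l\le b$,
\begin{equation}\label{APhi}
A_{kl}(v)\Phi_i(u)=\Phi_i(u)A_{kl}(v)+g_{ik}(u,v)\,\Phi_k(u)A_{il}(v),
\end{equation}
where $g_{ik}$ is expanded in $(u/v)^{\pm1}$.
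\end{lemma}

\begin{proof}
Put $S=L^\pm(v)^{-1}$ and write \eqref{RLL} as
$S^{(2)}RL^{(1)}(u)=L^{(1)}(u)RS^{(2)}$. For $k,l\le b$, the entry in row
$(i,k)$ and column $(N,l)$ is
\[
[L_{iN}(u),S_{kl}]=\delta_{il}\sum_{m=1}^Ng_{im}S_{km}L_{mN}(u).
\]
The case $i=N$ gives the first claim. For $i\le b$, multiply on the right by
$L_{NN}(u)^{-1}$ and subtract the relations for the two signs of $L(u)$. The
terms with $m=N$ cancel, leaving
$[\Phi_i(u),S_{kl}]=\delta_{il}\sum_{m\le b}g_{im}S_{km}\Phi_m(u)$. Regard
this as an identity of matrices with indices $k,l$, and multiply it on both
sides by $A(v)=(S_{kl})^{-1}$.
\end{proof}

Take $A=A^-$ and $v=0$ in \eqref{APhi}. The matrix $A^-[0]$ is upper
triangular, so $A^-_{a,a+1}[0]=-F_a[0]h$, where $h=A^-_{a+1,a+1}[0]$. Let
$i=l=a+1$. The choice $k=a+1$ gives $h\Phi_{a+1}=q\Phi_{a+1}h$, and then
$k=a$ gives
\begin{equation}\label{zero}
\nu\,\Phi_a(u)=\Phi_{a+1}(u)F_a[0]-qF_a[0]\Phi_{a+1}(u).
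\end{equation}
Hence the modes of $\Phi_a$ lie in $U_f$, and
$k_N(u)\Phi_a(v)=f(u,v)\Phi_a(v)k_N(u)$. The series $\FF^+_{N,a}$ and
$\FF^-_{N,a}$ involve disjoint sets of powers of $u$, and $N$ is arbitrary.
So the modes of all $\FF^-_{j,i}$, $i<j$, lie in $I$, and those of all
$X^c_a$ lie in $U_F^+$.

\begin{lemma}\label{col}
{\rm(i)} If $a_1,\dots,a_n,k\le c<l\le N$, then
$X^b_{\bar a}(\bar u)\,\FF^-_{l,k}(v)\equiv0$.

{\rm(ii)} For all $a_1,\dots,a_n\le b$, with expansions in $u_{\ell'}/u_\ell$,
\[
\Phi_{a_1}(u_1)\cdots\Phi_{a_n}(u_n)\equiv
\prod_{\ell<\ell'}f(u_\ell,u_{\ell'})^{-1}\,X^b_{\bar a}(\bar u)\,k_N(\bar u)^{-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{Gauss}, the block $(L^-_{kl})_{k\le c<l}$ is the block
$(\FF^-_{l,k})_{k\le c<l}$ multiplied on the right by an invertible matrix.
So their modes generate the same right ideal $I_c\subset I$. Let $a,k\le c<l$.
The product $L^+_{aN}(u)L^-_{kl}(v)$ is an entry of
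$R^{-1}L^{-(2)}(v)L^{+(1)}(u)R$. It is therefore a combination of products
beginning with $L^-_{k'l'}(v)$, where $k'\in\{a,k\}$ and $l'\in\{N,l\}$. Thus
$X^b_a(u)I_c\subset I_c$, which proves (i).

For (ii), use induction on $n$. Multiply by $\Phi_a(u)$ on the right and move
it past $k_N(\bar u)^{-1}$, which gives the factor $f(\bar u,u)^{-1}$. By (i)
with $c=b$, we may then replace $\Phi_a(u)$ by
$\FF^+_{N,a}(u)=X^b_a(u)k_N(u)^{-1}$.
\end{proof}

\subsection{The recurrence}

In formulas concerning $U_b^+$ alone, $L$ denotes its own operator $L^+$, of
size $b$. The Yang--Baxter equation, transposed in the first factor, shows
that $\pi_u(L_{km}(v))_{ji}=R_{ik,jm}(u,v)$ defines a representation of
$U_b^+$. Thus $\rho_u=(\mathrm{id}\otimes\pi_u)\Delta$ is a homomorphism
$U_b^+\to\mathrm{Mat}_b(U_b^+[u])$, and
\begin{equation}\label{rho}
\rho_u(L_{kl}(v))_{ji}=\sum_mR_{ik,jm}(u,v)L_{ml}(v)
=\delta_{ij}L_{kl}(v)+\delta_{jk}\,g_{ik}(u,v)L_{il}(v).
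\end{equation}
Relation \eqref{APhi} now says that
\begin{equation}\label{YPhi}
Y\Phi_i(u)=\sum_j\Phi_j(u)\,\rho_u(Y)_{ji}\qquad\text{for all }Y\in U_b^+.
\end{equation}
We need only the last column of $\rho_u$. Define linear operators on $U_b^+$ by
\[
\partial^b_a(u)Y=\rho_u(Y)_{ab},\qquad
\partial^b_{\bar a}(\bar u)=\partial^b_{a_n}(u_n)\cdots\partial^b_{a_1}(u_1),
\]
and set
\begin{equation}\label{T}
\cT^b_{\bar u}\,Y=\sum_{a_1,\dots,a_n\le b}X^b_{\bar a}(\bar u)\;
\partial^b_{\bar a}(\bar u)Y,\qquad
\cB(\bar t)=\cT^{N-1}_{\bar t^{N-1}}\cdots\cT^1_{\bar t^1}\,1.
\end{equation}
The map $\cT^b_{\bar u}$ takes $U_b^+$ to series over $U_{b+1}^+$. For
example, for one variable $v$ of type 1 and one variable $u$ of type 2, we get
$\cB=X^2_2(u)X^1_1(v)+g(u,v)X^2_1(u)k_2(v)$.

Proposition~\ref{explicit} below, whose proof does not involve $\cW$, shows
that $\cB(\bar t)$ is a rational combination of products of the series
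$X^c_a(t^c_\ell)$. In particular, up to a denominator it is a power series
over $U_F^+$ in the inverse variables.

\begin{proposition}\label{rec}
$\beta(\bar t)\,\cW(\bar t)\,K(\bar t)=\cB(\bar t)$.
\end{proposition}

\begin{proof}
By \eqref{char} it suffices to prove $\beta\cF\equiv\cB K^{-1}$. This is
trivial for $N=1$. Let $N=b+1$ and $\bar u=\bar t^b$, and let $\bar t'$ be the
remaining variables. By \eqref{cur}, the factor of $\beta\cF$ that depends on
$\bar u$ equals
\[
Q=\prod_{\ell<\ell'}f(u_\ell,u_{\ell'})\,F_b(u_1)\cdots F_b(u_n).
\]
Relations \eqref{cur} and the induction hypothesis give
\begin{align*}
\beta(\bar t)\cF(\bar t)&=f(\bar u,\bar t^{b-1})\,\beta(\bar t')\cF(\bar t')\,Q\\
&\equiv f(\bar u,\bar t^{b-1})\,\cB(\bar t')K(\bar t')^{-1}Q
=\cB(\bar t')\,Q\,K(\bar t')^{-1}.
\end{align*}
By \eqref{YPhi} and Lemma~\ref{col}(ii), we have
$YQ\equiv(\cT^b_{\bar u}Y)\,k_N(\bar u)^{-1}$ for all $Y\in U_b^+$. Apply this
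to $Y=\cB(\bar t')$.
\end{proof}

\subsection{Ordering}

Consider a column $Z(\bar u)$ and a row $C(\bar u)$ whose components are
indexed by the words of length $n$ in the letters $1,\dots,r$. Put
$\check R_p=f(u_p,u_{p+1})^{-1}(\mathsf P R(u_p,u_{p+1}))^{(p,p+1)}$, where
$\mathsf P$ is the flip, and let $\sigma_p$ interchange $u_p$ and $u_{p+1}$.
We call $Z$ and $C$ \emph{covariant} if, for all $p$,
\[
Z(\sigma_p\bar u)=\check R_p\,Z(\bar u),\qquad
C(\sigma_p\bar u)\,\check R_p=C(\bar u).
\]
For instance, the column $(X^b_{\bar a}(\bar u))$ is covariant for $r=b+1$,
and hence for $r=b$. This is the last column of \eqref{RLL} for $U_{b+1}$.

Let $\chi:\bar u\to\{1,\dots,r\}$ be a colouring. List the variables as
$v_1,\dots,v_n$ in order of weakly increasing colours $c_1\le\dots\le c_n$,
and put
\[
Z^\uparrow_\chi=Z_{c_1\dots c_n}(v_1,\dots,v_n),\quad
C^\downarrow_\chi=C_{c_n\dots c_1}(v_n,\dots,v_1),\quad
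f_\chi=\prod_{\chi(u)>\chi(v)}f(u,v).
\]
The order within one colour is irrelevant, because $\check R_p$ fixes the
basis rows and columns with equal letters in places $p$ and $p+1$.

\begin{lemma}\label{order}
If $Z$ and $C$ are covariant, then
$\displaystyle\sum_{\bar a}Z_{\bar a}(\bar u)\,C_{\bar a}(\bar u)
=\sum_\chi f_\chi\,Z^\uparrow_\chi\,C^\downarrow_\chi$.
\end{lemma}

The proof is in Appendix~A. To apply the lemma we need some properties of
$\partial^b_a$. Let $T=L^{(1)}(v_1)\cdots L^{(m)}(v_m)$. By \eqref{rho},
\begin{equation}\label{dT}
\partial^b_a(u)\,T=\bR_{ba}(u|\bar v)\,T,\qquad
\bR(u|\bar v)=R^{(0m)}(u,v_m)\cdots R^{(01)}(u,v_1),
\end{equation}
where the entry $(b,a)$ is taken in the factor $0$.

\begin{lemma}\label{dprop}
Let $Y\in U_b^+$ and $Y'\in U_{b-1}^+$. Then
\begin{equation}\label{lin}
\partial^b_a(u)(YY')=(\partial^b_a(u)Y)\,Y',\qquad
\partial^b_a(u)(Yk_b(v))=f(u,v)\,(\partial^b_a(u)Y)\,k_b(v),
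\end{equation}
and the row $(\partial^b_{\bar a}(\bar u)Y)$ is covariant. In particular,
$\cT^b_{\bar u}$ is symmetric in $\bar u$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_b$ be the basis columns. By \eqref{rho},
$\rho_u(L_{kl})e_b=e_bL_{kl}+e_k\,g_{bk}L_{bl}$. For $k=b$ this is
$e_b\,fL_{bl}$, which gives the second formula in \eqref{lin}. It also gives
$\rho_u(L_{bb}^{-1}L_{bl})e_b=e_bL_{bb}^{-1}L_{bl}$. Consequently
$\rho_u(Y')e_b=e_bY'$ for $Y'=L_{kl}-L_{kb}L_{bb}^{-1}L_{bl}$, since the
terms with $e_k$ cancel. The first formula follows.

By \eqref{dT},
$\partial^b_{\bar a}(\bar u)T=\bR_{ba_1}(u_1|\bar v)\cdots\bR_{ba_n}(u_n|\bar v)\,T$.
By the Yang--Baxter equation, $\bR(u|\bar v)$ satisfies \eqref{RLL} as a
function of $u$. The row $(b,b)$ of that relation is the covariance for the
entries of $T$. Their modes, multiplied on the right by monomials in the
$k_c[0]^{-1}$, span $U_b^+$. By \eqref{lin} such monomials do not affect
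covariance.
\end{proof}

\begin{lemma}\label{step}
For $Y\in U_b^+$ we have
$\partial^{b+1}_{b+1}(w)\,\cT^b_{\bar u}Y=\cT^b_{\bar u}Y$ and, for $a\le b$,
\[
\partial^{b+1}_a(w)\,\cT^b_{\bar u}Y=\sum_{u\in\bar u}g(w,u)\,f(u,\bar u\setminus u)\;
\cT^b_{\bar u\setminus u}\bigl(\partial^b_a(u)Y\bigr)\,k_{b+1}(u).
\]
\end{lemma}

\begin{proof}
Extend the row $C=(\partial^b_{\bar a}(\bar u)Y)$ by zero to the words
containing $b+1$. It stays covariant. By \eqref{lin} and \eqref{dT}, for any
$a\le b+1$,
\[
\partial^{b+1}_a(w)\,\cT^b_{\bar u}Y=\sum_{\bar d}X^b_{\bar d}(\bar u)\,C'_{\bar d}(\bar u),
\qquad C'=C\,\bR_{b+1,a}(w|\bar u).
\]
The row $C'$ is covariant, since
$\check R_p\bR(w|\bar u)=\bR(w|\sigma_p\bar u)\check R_p$ by the Yang--Baxter
equation.

Read the product $R^{(0n)}\cdots R^{(01)}$ from the left. At the start the
letter $b+1$ occurs only in place $0$. While it is there, $R^{(0p)}$ either
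changes nothing, with weight $1$, or moves it for good to place $p$, with
weight $g(w,u_p)$. Hence $C'=C$ if $a=b+1$. If $a\le b$, then $C'_{\bar d}=0$
unless $\bar d$ contains $b+1$ exactly once, and
\[
C'_{b+1,\bar c}(u,\bar v)=g(w,u)\,C_{a,\bar c}(u,\bar v)
=g(w,u)\,\partial^b_{\bar c}(\bar v)\,\partial^b_a(u)Y.
\]
Apply Lemma~\ref{order} to $X^b$ and $C'$ with $r=b+1$. In a contributing
colouring exactly one variable $u$ has colour $b+1$. It gives the factors
$g(w,u)f(u,\bar u\setminus u)$ and $X^b_{b+1}(u)=k_{b+1}(u)$, and the latter
commutes with $U_b$. The sum over the colourings of $\bar u\setminus u$ is
$\cT^b_{\bar u\setminus u}(\partial^b_a(u)Y)$, by Lemma~\ref{order} with $r=b$.
\end{proof}

\subsection{Iteration}\label{iter}

An array of integers $s=(s^b_a)_{1\le a\le b<N}$ is \emph{admissible} if
\[
0=s^b_0\le s^b_1\le\dots\le s^b_b,\qquad s^a_a+s^{a+1}_a+\dots+s^{N-1}_a=n_a
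\]
for all $a$ and $b$. It cuts $\bar t^b$ into the blocks
$\bar t^b_{(a)}=(t^b_\ell:\ s^b_{a-1}<\ell\le s^b_a)$, $a\le b$, and
$\bar t^b_{(b+1)}=(t^b_\ell:\ \ell>s^b_b)$. Put
\[
s!=\prod_{a\le b}(s^b_a-s^b_{a-1})!,\qquad |s|=\sum_b(n_b-s^b_b),\qquad
p^b_a=s^a_a+\dots+s^{b-1}_a,
\]
\begin{equation}\label{Z}
\cZ_s(\bar t)=\prod_{a<b}\ \prod_{\ell=1}^{s^b_a}\Biggl(
\frac1{1-t^a_{\ell+p^b_a}/t^{a+1}_{\ell+p^b_{a+1}}}
\prod_{\ell'<\ell+p^b_{a+1}}f\bigl(t^{a+1}_{\ell'},t^a_{\ell+p^b_a}\bigr)\Biggr).
\end{equation}
Sums over $s$ run over the admissible arrays. In a product marked
$\longleftarrow$ the index decreases from left to right.

\begin{proposition}\label{explicit}
\begin{equation}\label{B}
\cB(\bar t)=\Sym\sum_s
\frac{\nu^{|s|}\,\beta(\bar t)\,\cZ_s(\bar t)}{s!\,\prod_{a\le b}\beta(\bar t^b_{(a)})}\
\prod^{\longleftarrow}_{N>b\ge1}X^b_1(\bar t^b_{(1)})\cdots X^b_{b+1}(\bar t^b_{(b+1)}).
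\end{equation}
\end{proposition}

\begin{proof}
A \emph{chain} of shape $(a,b)$, $a\le b$, is a sequence
$\bv=(v^a,\dots,v^b)$ in which $v^c$ has type $c$. We call $v^b$ its end. For
a set $\bar r$ of other variables put
\[
\omega(\bv|\bar r)=\prod_{c=a}^{b-1}g(v^{c+1},v^c)\,f(v^c,\bar r^c)\,f(\bar r^{c+1},v^c),
\qquad \kappa(\bv)=\prod_{c=a}^{b-1}k_{c+1}(v^c).
\]
If all variables of $\bar t'$ have types less than $b$, then
\begin{equation}\label{chain}
\partial^b_a(u)\,\cB(\bar t')=\sum_{\bv}\omega(\bv|\bar t'\setminus\bv)\,
\cB(\bar t'\setminus\bv)\,\kappa(\bv),
\end{equation}
summed over the chains of shape $(a,b)$ with end $u$ and other terms in
$\bar t'$. For $a=b$ this is the first formula of Lemma~\ref{step} (and is
trivial if $b=1$). For $a<b$ it follows from the second by induction on $b$.
That formula chooses $v^{b-1}$ and supplies the factors with $c=b-1$. If
$a\le b-2$, the one missing factor $f(\bar r^{b-1},v^{b-2})$, where
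$\bar r=\bar t'\setminus\bv$, appears when $k_{b-1}(v^{b-2})$ is taken out of
$\cT^{b-1}_{\bar r^{b-1}}$ by \eqref{lin}.

Now let $b=N-1$ and apply Lemma~\ref{order} to
$\cB(\bar t)=\cT^b_{\bar t^b}\cB(\bar t')$. Given a colouring $\chi$, list
$\bar t^b$ as $u_1,\dots,u_n$ with colours $a_1\le\dots\le a_n$. By
\eqref{chain} and \eqref{lin}, the right coefficient of
$f_\chi X^b_{\bar a}(\bar u)$ is
\[
\partial^b_{a_1}(u_1)\cdots\partial^b_{a_n}(u_n)\,\cB(\bar t')
=\sum_{\bv_1,\dots,\bv_n}\cB(\bar r)\prod_{\ell=1}^n
\omega(\bv_\ell|\bar r\cup\bv_1\cup\dots\cup\bv_{\ell-1})\,\kappa(\bv_\ell).
\]
Here the $\bv_\ell$ are disjoint chains of shapes $(a_\ell,b)$ with ends
$u_\ell$, and $\bar r$ is the set of unused variables. Average over the
$\prod_a|\chi^{-1}(a)|!$ possible listings, and repeat the procedure for
$\cB(\bar r)$.

We obtain a sum over all lists of disjoint chains that cover $\bar t$ and are
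sorted by increasing $b$ and then by increasing $a$. Each chain $\bv$
contributes $\omega(\bv|\,\text{earlier chains})$. Number the variables of
each type in the order of the list, and let $s^b_a$ be the number of chains
of shape $(a',b)$ with $a'\le a$. This identifies the lists with the pairs
formed by a permutation in $\Sym$ and an admissible array. In the $\ell$-th
chain with end of type $b$, the variable of type $a$ gets the number
$\ell+p^b_a$.

The averaging gives $1/s!$. The factors $g(v^{c+1},v^c)f(\bar r^{c+1},v^c)$
give $\nu^{|s|}\cZ_s$. The factors $f(v^c,\bar r^c)$ and $f_\chi$ give
$f(t^c_{\ell'},t^c_\ell)$ for all $\ell<\ell'$, except when both variables are
ends of chains of the same shape. This is the ratio of the functions $\beta$
in \eqref{B}. Finally, $k_{c+1}$ commutes with $U_c$, so the factors of the
$\kappa(\bv)$ can be put in the places shown in \eqref{B}.
\end{proof}

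The order of the operators in \eqref{B} is not a normal ordering of the roots,
as was noticed in \cite{KP}. It comes from the two opposite orders in
Lemma~\ref{order}.

\subsection{Projections of strings}

\begin{proposition}\label{strproj}
For the string \eqref{string}, with $\bar u_{(a)}=(u_\ell:\ a_\ell=a)$,
\[
P^+\bigl(\cF^b_{\bar s}(\bar u)\bigr)\,k_{b+1}(\bar u)
=\frac{\nu^{\sum_\ell(b-a_\ell)}}{\prod_a\beta(\bar u_{(a)})}\;
X^b_1(\bar u_{(1)})\cdots X^b_b(\bar u_{(b)}).
\]
\end{proposition}

\begin{proof}
We may assume $N=b+1$. We first show by induction on $n$ that, in $\cM$,
\begin{equation}\label{inv}
1\cdot F_{N,a_1}(u_1)\cdots F_{N,a_n}(u_n)
=\nu^{\sum_\ell(b-a_\ell)}\ 1\cdot\Phi_{a_1}(u_1)\cdots\Phi_{a_n}(u_n).
\end{equation}
Let $m$ be a coefficient of
$1\cdot\Phi_{a_1}(u_1)\cdots\Phi_{a_{n-1}}(u_{n-1})$, and let $a_n\le c<b$.
Since $F_c$ commutes with $k_N$, Lemma~\ref{col} gives $m\cdot F_c[j]=0$ for
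all $j\le0$. So \eqref{comp} and \eqref{zero} reduce to
\[
m\cdot F_{N,c}(u)=m\cdot F_{N,c+1}(u)F_c[0],\qquad
\nu\,m\cdot\Phi_c(u)=m\cdot\Phi_{c+1}(u)F_c[0].
\]
As $F_{N,b}=\Phi_b$, we get $m\cdot F_{N,a_n}=\nu^{b-a_n}\,m\cdot\Phi_{a_n}$,
which proves \eqref{inv}.

The quadratic relations \eqref{cur} imply (see Appendix~B)
\begin{equation}\label{exch}
F_{N,a}(u)F_{N,c}(v)=\frac{f(v,u)}{f(u,v)^{\delta_{ac}}}\,F_{N,c}(v)F_{N,a}(u),
\qquad a\ge c.
\end{equation}
Hence the string is the product in \eqref{inv} multiplied by
$\prod_{\ell<\ell'}f(u_\ell,u_{\ell'})\big/\prod_a\beta(\bar u_{(a)})$.
It remains to apply Lemma~\ref{col}(ii).
\end{proof}

\begin{theorem}\label{main}
Let $\bar s^b=(s^b_1,\dots,s^b_b)$ be the rows of the array $s$. Then
\[
\cW(\bar t)=\qSym\,\sum_s\frac{\cZ_s(\bar t)}{s!}\
\prod^{\longleftarrow}_{N>b\ge1}
P^+\bigl(\cF^b_{\bar s^b}(t^b_1,\dots,t^b_{s^b_b})\bigr),
\]
and the projections on the right are given by Proposition~\ref{strproj}.
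\end{theorem}

\begin{proof}
The sum of $b-a$ over the chains of a list counts the variables that are not
ends, so it equals $|s|$. By Proposition~\ref{strproj}, the $b$-th factor of
\eqref{B}, with its share of $\nu^{|s|}$ and of the denominators $\beta$, is
therefore $P^+(\cF^b_{\bar s^b})\,k_{b+1}(\bar t^b)$. Move each
$k_{b+1}(\bar t^b)$ to the right through the factors from $U_b$. Their product
is the symmetric series $K(\bar t)$, and the theorem follows from
Proposition~\ref{rec}.
\end{proof}

\section{The weight function in terms of $L$-operators}

From now on $L=L^+$, $A=A^+$, and $\equiv$ is congruence modulo $J$. By
\eqref{Schur}, $J$ contains the image of the corresponding ideal of
$U^+_{N-1}$.

\begin{lemma}\label{AL}
Any product of entries $A_{kl}(v)$ is congruent to the same product of the
entries $L_{kl}(v)$.
\end{lemma}

\begin{proof}
Let $J'\subset J$ be the left ideal generated by the modes of $L_{Nj}$, $j<N$.
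By \eqref{Schur}, $A_{kl}-L_{kl}\in J'$. By \eqref{entries} with $i=N$, we
have $J'L_{kl}\subset J'$ for $k,l<N$. So the factors can be replaced one at a
time, starting from the right.
\end{proof}

\begin{theorem}\label{Lform}
For every module $V$ with a weight singular vector $\xi$,
\[
\mathbf w_V(\bar t)=\Sym\sum_s
\frac{\nu^{|s|}\,\beta(\bar t)\,\cZ_s(\bar t)}{s!\,\prod_{a\le b}\beta(\bar t^b_{(a)})}
\prod^{\longleftarrow}_{N>b\ge1}
L_{1,b+1}(\bar t^b_{(1)})\cdots L_{b+1,b+1}(\bar t^b_{(b+1)})\ \xi.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{rec}, it suffices to show that each product in \eqref{B}
is unchanged modulo $J$ when $X^b_a$ is replaced by $L_{a,b+1}$. For $b=N-1$
these series are equal. By induction on $N$, the remaining factors can be
replaced by $A_{a,b+1}$, and then by $L_{a,b+1}$ according to Lemma~\ref{AL}.
\end{proof}

\section{Comparison with the Tarasov--Varchenko construction}

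List $\bar t$ as $z_1,\dots,z_M$ in order of increasing types
$\iota_1\le\dots\le\iota_M$. Let $\mathbb R$ be the product of
$f(z_j,z_i)^{-1}R^{(ji)}(z_j,z_i)$ over $i<j$, taken in decreasing
lexicographic order of $(j,i)$. The weight function $\mathbb B(\bar t)$ of
\cite{VT} is the entry in row $(\iota_1,\dots,\iota_M)$ and column
$(\iota_1+1,\dots,\iota_M+1)$ of
\begin{equation}\label{TVdef}
L^{(1)}(z_1)\cdots L^{(M)}(z_M)\,\mathbb R=\mathbb R\,L^{(M)}(z_M)\cdots L^{(1)}(z_1).
\end{equation}

In \cite{TV} and in \cite[Section 6]{KP} a second convention is used. There
$g_{ik}$ and $g_{ki}$ are interchanged in \eqref{R}, the triangularity of
$L^\pm[0]$ is reversed, and $P^+$ is defined by the resulting Borel
subalgebras. Relations \eqref{cur} and facts (a), (b) remain valid; see also
\cite{OPS}. Sections \ref{vec}--\ref{iter} and~5 then need two changes. First,
$g(u,v)$ becomes $\nu v/(u-v)$, with the corresponding change in $\cZ_s$.
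Second, \eqref{zero} is obtained from $A^+$ at $v=\infty$, and has $q^{-1}$ in
place of $q$ on the right.

\begin{theorem}\label{trace}
In either convention, with $\eta(\bar t)=\prod_{a<c}f(\bar t^c,\bar t^a)$,
\[
\beta(\bar t)\,\cW(\bar t)\,K(\bar t)\equiv\eta(\bar t)\,\mathbb B(\bar t)\pmod J.
\]
Hence $\mathbf w_V(\bar t)=\eta(\bar t)\,\mathbb B(\bar t)\,\xi$ for every
weight singular vector $\xi$.\footnote{The factor $\beta(\bar t)$ is missing
from the congruence in the arXiv text of \cite{KP}. It is needed already for
$N=2$.}
\end{theorem}

\begin{proof}
Let $b=N-1$, and let $\bar t'=(z_1,\dots,z_m)$ be the variables of types less
than $b$. By the Yang--Baxter equation,
\[
\mathbb R=f(\bar t^b,\bar t')^{-1}\,\mathbb R'\,\mathbb R''
\prod^{\longleftarrow}_{M\ge j>m}R^{(j1)}(z_j,z_1)\cdots R^{(jm)}(z_j,z_m),
\]
where $\mathbb R'$ and $\mathbb R''$ are the analogues of $\mathbb R$ for
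$\bar t'$ and $\bar t^b$. Substitute this in the right side of \eqref{TVdef}.
The row $(\iota_1,\dots,\iota_M)$ is fixed by $\mathbb R''$ and does not
contain the letter $N$. So the factors $L^{(j)}$ with $j>m$ contribute entries
$X^b_a(z_j)$ with $a\le b$. The others contribute entries $L_{kl}$ with
$k,l\le b$, which we replace by $A_{kl}$ using Lemma~\ref{AL}. Comparison with
\eqref{dT} for $T=L^{(m)}(z_m)\cdots L^{(1)}(z_1)$ gives
\[
f(\bar t^b,\bar t')\,\mathbb B(\bar t)\equiv\cT^b_{\bar t^b}\,\mathbb B(\bar t').
\]
By \eqref{rho}, the last column of $\rho_u(L_{kl})$ with $k>l$ lies in the
ideal $J$ of $U_b^+$. So the operators $\partial^b_a$ preserve this ideal, and
$\cT^b_{\bar t^b}$ respects congruences. Induction on $N$ gives
$\eta\,\mathbb B\equiv\cB$, and Proposition~\ref{rec} completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{order}}

For two orderings $\sigma,\tau$ of $\bar u$, let $\check R(\sigma,\tau)$ be
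the product of the matrices $\check R_p$ along a sequence of adjacent
transpositions leading from $\tau$ to $\sigma$. By the Yang--Baxter and
inversion relations it does not depend on the sequence. Let $\sigma$ list the
variables by increasing colour for $\chi$, and $\tau$ by decreasing colour for
another colouring $\psi$. Let $\alpha$ and $\gamma$ be the respective words of
colours. Covariance gives
\[
Z^\uparrow_\chi=y_\chi Z(\bar u),\qquad C^\downarrow_\psi=C(\bar u)\,x_\psi,
\]
where $y_\chi$ is row $\alpha$ of $\check R(\sigma,\bar u)$ and $x_\psi$ is
column $\gamma$ of $\check R(\bar u,\tau)$. Neither depends on how ties are
broken. We claim that
\begin{equation}\label{dual}
y_\chi x_\psi=\check R(\sigma,\tau)_{\alpha\gamma}=\delta_{\chi\psi}\,f_\chi^{-1}.
\end{equation}

The entry vanishes unless $\alpha$ is a rearrangement of $\gamma$, so assume
that it is. Let $d$ be the number of pairs with $\psi(u)>\psi(v)$. At least
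$d$ adjacent interchanges of letters are needed to turn the decreasing word
$\gamma$ into the increasing word $\alpha$.

Break ties in $\sigma$ by decreasing $\psi$, ties in $\tau$ by increasing
$\chi$, and the remaining ties in the same way in both. Then $\sigma$ and
$\tau$ disagree exactly on the pairs with $\psi(u)>\psi(v)$ and
$\chi(u)>\chi(v)$. If there are $d'$ such pairs, then $\check R(\sigma,\tau)$
is a product of $d'\le d$ factors, each making at most one interchange. So the
entry vanishes unless $d'=d$. In that case $\psi(u)>\psi(v)$ implies
$\chi(u)>\chi(v)$. Since the two colourings use each colour equally often,
$\chi=\psi$. Every factor must then interchange two distinct letters, with
weight $f(u,v)^{-1}$, where $\chi(u)>\chi(v)$. This proves \eqref{dual}.

There are $r^n$ colourings and $r^n$ words. Hence the $y_\chi$ and the
$f_\chi x_\chi$ are dual bases over $\CC(\bar u)$, and
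$\sum_\chi f_\chi\,x_\chi y_\chi$ is the identity matrix. Inserting it in
$\sum_{\bar a}Z_{\bar a}C_{\bar a}$ proves the lemma. \qed

\section{Exchange of composed currents}

We recall why $F_{j,i}(u)$ has the exchange relations of the product
$F_i(u)\cdots F_{j-1}(u)$; compare \cite{DKh}. All series here act on $\cM$.
Let $D(z)$ be a simple or composed current, and suppose that
\[
p_c(z,u)\,D(z)F_c(u)=p'_c(z,u)\,F_c(u)D(z),\qquad i\le c<j,
\]
as formal series, with nonzero polynomials $p_c,p'_c$. We claim that the same
relation holds for $F_{j,i}(u)$ with the polynomials $\prod_cp_c$ and
$\prod_cp'_c$.

Use induction on $j-i$. The claim for $F_{j,i+1}$ and $D=F_i$ says that the
series \eqref{G} is annihilated by $u-w$. Therefore
$G(u,w)=\sum_{n\in\mathbb Z}(w/u)^n\,F_{j,i}(u)$. Move $D(z)$ through both
terms of \eqref{G}. The factor $\sum_n(w/u)^n$ allows us to set $w=u$ in the
resulting polynomials, and the claim follows.

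Apply the claim to both factors of $F_{N,a}(u)F_{N,c}(v)$, where $a\ge c$, and
use \eqref{cur}. There are $N-a$ pairs $F_i(u),F_i(v)$, each contributing
$f(v,u)/f(u,v)$. There are $N-a-\delta_{ac}$ pairs $F_{i+1}(u),F_i(v)$, each
contributing $f(u,v)$. There are $N-a-1$ pairs $F_i(u),F_{i+1}(v)$, each
contributing $f(v,u)^{-1}$. The product is the factor in \eqref{exch}. \qed

\end{document}
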